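\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\md}{mod}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
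\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\KK}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title[Stability conditions separate torsion pairs]{Stability conditions separate all torsion pairs\\ unless the algebra is strictly wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal $g$-vector cones of a finite dimensional algebra parametrize its functorially finite torsion classes. We ask whether the ambient vector space accounts for all the other torsion classes. We show that it does for every algebra which is not strictly wild, and so for every tame algebra: the two halves of any torsion pair lie on opposite sides of a hyperplane. Imposed on all wide subcategories with finitely many simple objects, this property characterizes the algebras which are not strictly wild. More precisely, a finitely generated torsion class over such an algebra either comes from a $g$-vector cone or contains a degeneration of a one-parameter family of stable modules. The main ingredients are a monotone descent along walls and a study of the degenerate members of these families. As a consequence, every non-simple brick is semistable for a weight which does not vanish on its support.
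\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a basic finite dimensional algebra with $n$ simple modules over an algebraically closed field $k$. The $g$-vector cones of two-term presilting complexes form a fan $\F(A)$ in $\R^n=K_0(\operatorname{proj}A)\otimes\R$, and its maximal cones correspond to the functorially finite torsion classes in $\md A$ \cite{AIR,DIJ}. Aoki and Yurikusa \cite{AY} called $A$ \emph{$g$-tame} if the support $|\F(A)|$ is dense, and proved that special biserial algebras are $g$-tame. Plamondon and Yurikusa \cite{PY} extended this to all tame algebras.

A vector $\theta\in\R^n$ is also a stability condition. It defines torsion classes $\T_\theta\subseteq\oT_\theta$, which differ by the $\theta$-semistable modules. Thus $g$-tameness says that silting theory approximates every stability condition. The aim of this paper is to answer the next question: \emph{do stability conditions in turn reach every torsion class?}

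\begin{definition}
A torsion pair $(\T,\F)$ in an abelian length category $\W$ is \emph{separated} if there is a non-zero homomorphism $\theta\colon K_0(\W)\to\R$ which is non-negative on $\T$ and non-positive on $\F$. Equivalently, $\T_\theta\subseteq\T\subseteq\oT_\theta$.
\end{definition}

Functorially finite torsion pairs are separated \cite{Y,BST}. Outside this case, Asai and Iyama \cite{AI} described the classes $\T_\theta$ and $\oT_\theta$ of lattice points by general presentations, and Laking and Zvonareva \cite{LZ} studied such classes through limits of silting complexes. These works start from $\theta$. In the opposite direction, Chan and Demonet \cite{CD} classified all torsion classes of gentle algebras by laminations, using the combinatorics of strings.

Recall that $A$ is \emph{strictly wild} if there is an exact fully faithful $k$-linear functor from the representations of the $3$-Kronecker quiver to $\md A$. Tame algebras are not strictly wild, and neither are many wild algebras. A \emph{semibrick} $\cS$ is a set of pairwise Hom-orthogonal bricks. Its extension closure $\Filt\cS$ is a wide subcategory whose simple objects are the members of $\cS$ \cite{R}. Our main result is the following.

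\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $A$ is not strictly wild.
\item For every non-empty finite semibrick $\cS$, every torsion pair in $\Filt\cS$ is separated.
\end{enumerate}
In particular, if $A\ne0$ is not strictly wild, then every torsion class in $\md A$ lies in an interval $[\T_\theta,\oT_\theta]$ with $\theta\neq0$.
\end{theorem}

We deduce it from a description of the torsion class $\sT(X)$ generated by one module $X$. The terms \emph{stable curve} and \emph{limit} are defined in Section \ref{Seccurve}.

\begin{theorem}\label{compact}
Assume that $A$ is not strictly wild. For any $X\in\md A$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\sT(X)$ is functorially finite, that is, it comes from a maximal cone of $\F(A)$.
\item[(b)] There is a stable curve $(B_\lambda)$ such that $\Hom_A(X,B_\lambda)=0$ for general $\lambda$, and $\sT(X)$ contains a limit of this curve.
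\end{enumerate}
In case {\rm(b)} the curve is rational, and $\T_z\subseteq\sT(X)\subseteq\oT_z$ for some $z\in\Z^n\setminus|\F(A)|$.
\end{theorem}

The two cases play the roles of the non-closed and the closed laminates in \cite{AY}, although no surface is available. We give two applications. The first is a converse to the fact that stable modules are bricks. In it, ``semistable'' cannot be improved to ``stable'', even for gentle algebras (Section \ref{Secex}).

\begin{corollary}\label{brick}
If $A$ is not strictly wild, then every non-simple brick is $\theta$-semistable for some $\theta$ which is non-zero on one of its composition factors.
\end{corollary}

\begin{corollary}\label{Efinite}
For an arbitrary finite dimensional algebra $A$, we have $\Z^n\subseteq|\F(A)|$ if and only if $\sT(X)$ is functorially finite for every $X\in\md A$. In this case, the functorially finite torsion classes form a lattice.
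\end{corollary}

Demonet conjectured that $\Z^n\subseteq|\F(A)|$ forces $\F(A)$ to be finite (see \cite{As2,MP}). We do not settle this conjecture. Nor do we know whether $g$-tameness alone implies that all torsion pairs in $\md A$ are separated.

The proof of Theorem \ref{compact} resembles the simplex method. The vectors $\theta$ with $X\in\oT_\theta$ form a polyhedral cone, and we move in it so that $\T_\theta$ decreases. Mutation alone may go on forever. We show that, by following walls, one can always descend to one of finitely many rays. At a ray of $\F(A)$ we continue by $\tau$-tilting reduction. At any other ray there is a projective line of semistable modules, and the obstruction to continuing lies in the subquotients shared by its degenerate members. We show that a real obstruction makes $A$ strictly wild.

Several tools are adapted from earlier work. We use general presentations as in \cite{DF,AI}, elementary modifications as in \cite{La}, and an embedding of sheaves into modules by global sections in the spirit of \cite{AK}. Section \ref{Seclift} is modelled on the wildness of vector bundles over singular curves \cite{DG}. For tame algebras, much of Propositions \ref{general} and \ref{band} follows from the generic decomposition due to Geiss, Labardini-Fragoso and Schr\"oer (see \cite[Section 3]{PY}). Mousavand and Paquette \cite{MP} proved, for every algebra, that a rational ray outside $\F(A)$ yields a family of stable modules.

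Section \ref{Secprel} fixes notation and Section \ref{Secex} gives examples. In Sections \ref{Seccurve} and \ref{Seclift}, we study stable curves and their degenerate members. The descent is carried out in Section \ref{Secdescent}. We prove Theorem \ref{compact} in Section \ref{Secproof}, and the remaining statements in Section \ref{Secapp}.

\section{Preliminary}\label{Secprel}

Modules are finite dimensional right modules unless stated otherwise. We write $\hom$ for $\dim_k\Hom_A$, and $X^\perp$ for the class of modules $Y$ with $\Hom_A(X,Y)=0$. The standard basis of $\R^n$ is $[P_1],\dots,[P_n]$, and $\theta(M)$ is the pairing of $\theta$ with the dimension vector $[M]$. For $\mathbf 1:=[A]$ we have $\mathbf 1(M)=\dim M$.

\subsection{Stability conditions and hearts}
For $\theta\in\R^n$, let $\oT_\theta$ (resp., $\T_\theta$) consist of the modules all of whose non-zero quotients $Q$ satisfy $\theta(Q)\ge0$ (resp., $>0$). Let $\oF_\theta$ (resp., $\F_\theta$) consist of those all of whose non-zero submodules $U$ satisfy $\theta(U)\le0$ (resp., $<0$). Then $(\T_\theta,\oF_\theta)$ and $(\oT_\theta,\F_\theta)$ are torsion pairs \cite{BKT}. We write $t_\theta M$ for the largest submodule of $M$ in $\T_\theta$. The $\theta$-semistable modules form the wide subcategory $\W_\theta:=\oT_\theta\cap\oF_\theta$, whose simple objects are the $\theta$-stable modules. The same definitions apply to an additive function on any length category.

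We use the following observation freely. If $M\in\oT_\theta$ and $v\in\R^n$ is non-negative on the $\theta$-semistable quotients of $M$, then $M\in\oT_{\theta+\varepsilon v}$ for small $\varepsilon>0$, and dually. Likewise, if $M\in\W_\theta$ is $v$-stable as an object of $\W_\theta$, then it is $(\theta+\varepsilon v)$-stable. Here $\varepsilon$ can be chosen uniformly for all $M$ of a given dimension.

Let $\T_\theta\subseteq\T\subseteq\oT_\theta$ be a torsion class with torsion-free class $\F$. The tilted heart $\HH(\T)\subseteq\mathsf D^{\rm b}(\md A)$ is an abelian category with a torsion pair $(\F[1],\T)$ and with Grothendieck group $K_0(\md A)$ \cite{HRS}. The function $\theta$ is non-negative on it. The objects on which $\theta$ vanishes are those with cohomology in $\W_\theta$. They form a Serre subcategory $\cA(\T)$, which is a tilt of $\W_\theta$, so $K_0(\cA(\T))=K_0(\W_\theta)$. We put $\HH_\theta:=\HH(\T_\theta)$ and $\overline\HH_\theta:=\HH_\theta/\W_\theta[1]$. Let
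\[
D(\theta):=\{\eta\in\R^n\mid \T_\eta\subseteq\T_\theta,\ \F_\eta\subseteq\F_\theta\}.
\]
This is the closure of the TF equivalence class of $\theta$ in the sense of \cite{As1}. For $\eta\in D(\theta)$ we have $\oT_\theta\subseteq\oT_\eta$, $\oF_\theta\subseteq\oF_\eta$ and $\W_\theta\subseteq\W_\eta$.

\begin{definition}
A \emph{ray} is a primitive vector $z\in\Z^n$ such that the dimension vectors of $\W_z$ span the hyperplane $z^\perp$.
\end{definition}

\begin{lemma}\label{cell}
Let $\theta\in\Q^n$. The category $\overline\HH_\theta$ has finite length. The multiplicities $z_1,\dots,z_r$ of its simple objects are rays, and they form a basis of the lattice of integer vectors vanishing on $\W_\theta$. They span the cone $D(\theta)$, and $\theta$ is a positive combination of all of them.
\end{lemma}

\begin{proof}
A multiple of $\theta$ takes positive integer values on the non-zero objects of $\overline\HH_\theta$, which gives finite length. The simple objects form a basis of $K_0(\overline\HH_\theta)$, the quotient of $K_0(\md A)$ by the span of $\W_\theta$, and $z_1,\dots,z_r$ is the dual basis. A vector lies in $D(\theta)$ if and only if it vanishes on $\W_\theta$ and is non-negative on $\HH_\theta$. Finally, the objects of $\HH_\theta$ killed by $z_i$ span $z_i^\perp$, and their cohomology lies in $\W_{z_i}$.
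\end{proof}

\subsection{Presentations}
A \emph{presentation} of $\theta\in\Z^n$ is a map $f\colon P^{-1}\to P^0$ of projective modules with $\theta=[P^0]-[P^{-1}]$. Let $\nu$ be the Nakayama functor, and let $E(f,f'):=\Hom(f,f'[1])$ in the homotopy category. For a module $N$, we have
\begin{equation}\label{AR}
\theta(N)=\hom(\Cok f,N)-\hom(N,\Ker\nu f),\qquad \dim E(f,f')=\hom(\Cok f',\Ker\nu f).
\end{equation}
Let $e(\theta,\eta)$ be the minimum of $\dim E(f,f')$ over all presentations $f$ of $\theta$ and $f'$ of $\eta$. It is attained by general presentations, and for these we take $P^{-1}$ and $P^0$ without common summands \cite{DF}. We call $\theta$ \emph{rigid} if it has a presentation with $E(f,f)=0$. The rigid vectors are the integer points of $|\F(A)|$.

\begin{proposition}\label{known}
\begin{enumerate}
\item \cite{AIR,Y,BST} If $f$ is a presentation of $\theta$ with $E(f,f)=0$, then $\Cok f\in\T_\theta$ and $\Ker\nu f\in\F_\theta$. Every functorially finite torsion class equals $\T_\theta=\oT_\theta$ for some $\theta\in\Z^n$.
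\item \cite{J,BST} Let $\theta$ be rigid. Then $\W_\theta\simeq\md\Lambda$ for a basic finite dimensional algebra $\Lambda$, and the dimension vectors of the $\theta$-stable modules are linearly independent. A torsion class $\T\in[\T_\theta,\oT_\theta]$ is functorially finite if and only if $\T\cap\W_\theta$ is so in $\W_\theta$.
\item \cite[Theorem 3.1]{DIJ} If $\T'\subsetneq\T$ are torsion classes and $\T$ is functorially finite, then $\T'\subseteq\T''\subsetneq\T$ for some functorially finite torsion class $\T''$.
\end{enumerate}
\end{proposition}

\subsection{Semibricks}
Let $\cS$ be a finite semibrick and $\ell\ge1$. The objects of Loewy length at most $\ell$ in $\Filt\cS$ form a category equivalent to $\md\Lambda(\cS,\ell)$ for a basic finite dimensional algebra $\Lambda(\cS,\ell)$. If $A$ is not strictly wild, then neither is $\Lambda(\cS,\ell)$. The same holds for $A^{\rm op}$, for factor algebras of $A$, and for the algebras $\Lambda$ in Proposition \ref{known}(2).

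\begin{lemma}\label{wild}
The algebra $A$ is strictly wild in each of the following cases.
\begin{enumerate}
\item There is a semibrick $\{N,N'\}$ with $\dim\Ext^1_A(N,N')\ge3$.
\item There is a semibrick $\{N,N_1,\dots,N_5\}$ such that $\Ext^1_A(N,N_i)\ne0$ for all $i$, or $\Ext^1_A(N_i,N)\ne0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forming extensions gives an exact fully faithful functor from the representations of the $3$-Kronecker quiver, respectively of a star with five arms \cite{R}. Wild path algebras are strictly wild.
\end{proof}

\section{Examples}\label{Secex}

(1) For the Kronecker algebra, the only non-rigid ray is $z=(1,-1)$. Each torsion class is functorially finite or lies between the preinjective modules $\T_z$ and the class $\oT_z$. Case (b) of Theorem \ref{compact} occurs when $X$ has a regular summand and no preprojective one.

(2) For the $3$-Kronecker quiver with arrows $1\to2$, take general modules $X_1,Y_1$ of dimension vector $(1,1)$ and $X_2,Y_2$ of dimension vector $(1,2)$. Then $\Hom(X_i,Y_j)=0$ for all $i,j$. For instance, the quotients of $X_2$ of dimension vector $(1,1)$ form only a line in the plane $\mathbb P^2$ of such modules. A vector separating $(\sT(X),X^\perp)$ for $X=X_1\oplus X_2$ would vanish on $(1,1)$ and $(1,2)$. Hence this torsion pair is not separated.

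(3) Let $A$ be the gentle algebra with arrows $x,y\colon1\to2$, $a\colon2\to3$, $b\colon3\to1$ and relations $ya=bx=0$. The uniserial module of the path $xaby$ is a brick, and it is semistable for $(1,-1,0)$. It is never stable, since it has both a submodule and a quotient of dimension vector $(1,1,0)$.

(4) Add to the Kronecker quiver $x,y\colon1\to2$ loops $a_i$ at $1$ and $b_i$ at $2$, for $1\le i\le3$. Impose $a_iy=xb_i$ and $a_ix=yb_i=0$, and let all products of two loops vanish. For a presentation $f=Xx+Yy$ with matrices $X,Y$ of full rank, $E(f,f)$ is the same as over the Kronecker algebra, because $X$ is surjective or $Y$ is injective. So this algebra is $g$-tame. It is strictly wild by Lemma \ref{wild}(1), applied to the string modules of $x$ and $y$. Thus $g$-tameness is not equivalent to the conditions in Theorem \ref{main}.

\section{Stable curves}\label{Seccurve}

In Sections \ref{Seccurve}--\ref{Secproof}, we assume that $A$ is not strictly wild.

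\subsection{Models and their sections}
Let $\theta\in\Q^n$. A \emph{$\theta$-stable curve} is an irreducible closed curve in King's moduli space \cite{K} of $\theta$-stable modules of some dimension vector $\delta$. Let $C$ be the smooth projective curve birational to it, and let $\KK=k(C)$. By Tsen's theorem, the generic point is represented by an $A\otimes\KK$-module $G$. A \emph{model} is an $A$-stable vector bundle $\cB$ on $C$ with generic fibre $G$. We denote its fibre at $x\in C$ by $B_x$, and we call a fibre of any model a \emph{limit} of the curve.

``For general $\lambda$'' means ``for all but finitely many $\lambda\in C$''. The general fibres $B_\lambda$ do not depend on the model, and they are pairwise non-isomorphic $\theta$-stable modules. For a module $N$ and $i=0,1$, the $\KK$-dimension of $\Ext^i_A(N,G)$ is the general value of $\dim\Ext_A^i(N,B_\lambda)$.

\begin{lemma}\label{Langton}
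Let $\T\subseteq\oT_\theta$ be a torsion class with torsion-free class $\F$, and let $x\in C$. Any model can be modified at $x$ so that $B_x\in\T$ or $B_x\in\F$. In particular, there is a model all of whose fibres are $\theta$-semistable.
\end{lemma}

\begin{proof}
Let $t$ be a uniformizer of $R=\cO_{C,x}$, and let $L_0$ be the stalk of the model. Define $L_{j+1}\supseteq L_j$ by letting $L_{j+1}/L_j$ be the torsion part of $t^{-1}L_j/L_j$. If this sequence stops, we get a fibre in $\F$. If $L_j\supseteq t^{-1}L_0$ for some $j$, then $L_j/tL_j$ is a quotient of $L_j/L_0\in\T$. So it suffices to bound the dimension of $M=L_j/L_0$ when $L_j\not\supseteq t^{-1}L_0$.

The modules $U_i=\{m\in t^iM\mid tm=0\}$ form a decreasing chain of proper submodules of $t^{-1}L_0/L_0$, and $[M]=\sum_i[U_i]$. Suppose that $U_i=U_{i+m-1}\ne0$. Then the $t^m$-torsion of $t^iM$ is free over $R/t^m$. It gives an $R/t^m$-point of the projective $R$-scheme of submodules of $L_0$ of dimension vector $[U_i]$. If $\theta(U_i)\ge0$, this scheme has empty generic fibre by stability, so $m$ is bounded independently of $j$. Hence the number of non-zero $U_i$ with $\theta(U_i)\ge0$ is bounded. Since $\theta(M)\ge0$, so is the number of the others.

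For the last assertion, take $\T=\T_\theta$ and use $\theta(\delta)=0$.
\end{proof}

Fix a model with semistable fibres. For a divisor $D$ on $C$, put
\[
N(D):=H^0(C,\cB(D)),\qquad K(D):=\mathbf R\Gamma(C,\cB(D))[1]\in\mathsf D^{\rm b}(\md A).
\]
There are triangles
\begin{equation}\label{triangle}
B_x\to K(D)\to K(D+x)\to B_x[1],
\end{equation}
so $[K(D)]=[K(0)]-(\deg D)\delta$.

\begin{lemma}\label{sections}
\begin{enumerate}
\item If $\deg D\ll0$, then $K(D)$ is a non-zero module in $\T_\theta$. If $\deg D\gg0$, then $K(D)=N(D)[1]$ and $N(D)\in\F_\theta$.
\item If $\deg D\gg0$, then $\Hom_A(N(D),G)=\KK$, and $\Hom_A(N(D),H^0(\cB\otimes\mathcal E))=\Hom(\cO(D),\mathcal E)$ for any vector bundle $\mathcal E$.
\item If $\deg D,\deg D'\ll0$, then $\Hom_A(K(D),K(D'))=H^0(\cO(D'-D))$.
\item Let $W\in\W_\theta$. Then $\Hom$ and $\Ext^1$ between $W$ and a general $B_\lambda$ vanish in both directions. For any $D$, we have $\Hom(W[1],K(D))=0$. If $\Hom_A(W,B_x)=0$ for all $x$, then also $\Hom(W,K(D))=0$.
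\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{triangle}, the module $H^1(\cB(D))$ is a quotient of $\bigoplus_{\lambda\in Z}B_\lambda$ for every sufficiently large finite set $Z\subseteq C$. So it lies in $\oT_\theta$ and has no stable quotient. The second claim is dual.

(2) Fix a general $\mu$, and write $(-)^*$ for the $k$-dual. The fibre of the sheaf $\cB\otimes_AB_\mu^*$ at $x$ is $\Hom_A(B_x,B_\mu)^*$, which is $k$ for $x=\mu$ and zero otherwise. The sheaf has length one, since the first order deformation of $B_\mu$ along $C$ is not trivial. By Serre vanishing,
\[
\Hom_A(N(D),B_\mu)^*=N(D)\otimes_AB_\mu^*=H^0(\cB(D)\otimes_AB_\mu^*)=k
\]
for $\deg D\gg0$. By semicontinuity, $\Hom_A(N(D),G)$ is spanned by the inclusion. Hence any map $N(D)\to H^0(\cB\otimes\mathcal E)$ comes from a rational map $\cO(D)\to\mathcal E$. This map is regular because $\cB(D)$ is globally generated.

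(3) Apply (2) to the dual family of $A^{\rm op}$-modules, and use Serre duality.

(4) For the first claim we may assume that $W$ is stable, and then Lemma \ref{wild}(2) applies. In particular, $\Hom_A(W,G)=\Ext^1_A(W,G)=0$. The other claims follow from the triangle $G\to\bigoplus_xG/\cB(D)_x\to K(D)\to G[1]$, whose second term is a union of iterated extensions of fibres.
\end{proof}

\begin{proposition}\label{dimone}
Every moduli space of stable modules has dimension at most one.
\end{proposition}

\begin{proof}
Otherwise there is a stable curve of genus $g\ge4$. Take inequivalent divisors $D,D'$ of the same large degree. By Lemma \ref{sections}(2), $\{N(D),N(D')\}$ is a semibrick, and the $(g-1)$-dimensional space $\Ext^1(\cO(D),\cO(D'))$ embeds in $\Ext^1_A(N(D),N(D'))$. This contradicts Lemma \ref{wild}(1).
\end{proof}

\subsection{Rigid rays and bands}

\begin{proposition}\label{general}
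Let $\theta\in\Z^n$. Fix a module $N$ and a finite set $\cS$ of $\theta$-stable modules. A general presentation $f$ of $\theta$ has the following properties.
\begin{enumerate}
\item $\Cok f$ lies in $\oT_\theta$ and has no quotient in $\cS$. Dually, $\Ker\nu f$ lies in $\oF_\theta$ and has no submodule in $\cS$.
\item $\hom(\Cok f,N)=\max_{U\subseteq N}\theta(U)$ and $\hom(N,\Ker\nu f)=\max_{N\twoheadrightarrow Q}(-\theta(Q))$.
\item If there is no $\theta$-stable curve, then $E(f,f)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider a family of bricks $Q$ of dimension vector $d$ with $p$ parameters. Count the pairs consisting of a surjection $P^0\to Q$ and a map $f$ into its kernel. Since $\operatorname{Aut}Q=k^\times$, the maps $f$ whose cokernel has such a quotient form a set of codimension at least $1-p-\theta(d)$. If $\Cok f\notin\oT_\theta$, take a quotient $Q$ minimizing $\theta(Q)/\dim Q$, and of least dimension among these. It is stable for a rational vector $\theta+s\mathbf 1$, and $\theta(Q)<0$. Here $p\le1$ by Proposition \ref{dimone}. For $Q\in\cS$ we have $p=\theta(Q)=0$. In both cases the codimension is positive, and only finitely many $d$ occur.

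(2) The image of a map $\Cok f\to N/t_\theta N$ is semistable. Its stable factors are among those of the largest semistable submodule of $N/t_\theta N$, so it vanishes by (1). Also $\Hom_A(t_\theta N,\Ker\nu f)=0$. By \eqref{AR}, $\hom(\Cok f,N)=\theta(t_\theta N)$, which is the maximum. The other formula is dual.

(3) There are only finitely many $\theta$-stable modules of dimension at most $\dim P^0$. Hence $\Cok f\in\T_\theta$ by (1), and \eqref{AR} applies.
\end{proof}

A non-rigid ray is called a \emph{band}. By Propositions \ref{known}(2) and \ref{general}(3), a ray $z$ is a band if and only if there is a $z$-stable curve.

\begin{proposition}\label{band}
Let $z$ be a band, and take a model of a $z$-stable curve with semistable fibres.
\begin{enumerate}
\item A module $N$ lies in $\oT_z$ (resp., $\oF_z$) if and only if $\Hom_A(N,B_\lambda)=0$ (resp., $\Hom_A(B_\lambda,N)=0$) for general $\lambda$. In particular, the curve determines $z$.
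\item There is only one $z$-stable curve, and $C\simeq\mathbb P^1$.
\item The kernel of $K_0(\W_z)\to K_0(\md A)$ is generated by the elements $[B_x]-[B_y]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $\Phi=\Hom(-,G[1])$ on $\HH_z$ is left exact. By Lemma \ref{sections}(4), it descends to $\overline\HH_z$. In this category, all $K(D)$ are isomorphic to one object $K$. The field $\KK$ acts on $K$, and $\Phi(K)=\KK$. Since $z$ is a ray, $\overline\HH_z$ has a single simple object, and $\Phi$ does not vanish on it.

We claim that $K$ is simple. For $\deg D\gg0$, take an epimorphism $N(D)[1]\to N'[1]$ in $\HH_z$ whose target is simple in $\overline\HH_z$. A non-zero map $N'\to G$ lands in some $N(D')$. The composite $N(D)\to N(D')$ is non-zero, since $\Phi$ is left exact. So it is multiplication by an element of $\KK^\times$, and it is invertible in $\overline\HH_z$. This proves the claim. It follows that $z(K)=1$. Moreover $\End(K)=\KK$, as this division ring acts $\KK$-linearly on $\Phi(K)$.

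(1) If $N\in\oT_z$, every non-zero map to a stable module is surjective, and $N$ has only finitely many stable quotients. Otherwise $N$ has a non-zero quotient $N'\in\F_z$. Then $N'[1]$ maps onto $K$ in $\overline\HH_z$, so $\Hom_A(N',G)\ne0$. The other statement is dual.

(2) Let $\cB'$ be a model of another $z$-stable curve, with semistable fibres. For a general $\mu$ we have $\cB'\otimes_AB_\mu^*=0$. As in Lemma \ref{sections}(2), $\Hom_A(H^0(\cB'(D)),B_\mu)=0$ for $\deg D\gg0$. By semicontinuity, this contradicts (1).

For a presentation $f$ of $z$, consider the induced map of bundles $\Hom_A(P^0,\cB)\to\Hom_A(P^{-1},\cB)$ of equal rank. Its determinant is a section of a line bundle of degree $z(K)=1$. By Proposition \ref{general}(2), these sections have no common zero. Hence $C\simeq\mathbb P^1$.

(3) Quillen's localization sequence \cite[\S5]{Q} contains the exact piece
\[
K_1(\overline\HH_z)\to K_0(\W_z)\to K_0(\md A).
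\]
By d\'evissage, $K_1(\overline\HH_z)=\KK^\times$. The image of $h\in\KK^\times$ is $\pm\sum_x\ord_x(h)[B_x]$.
\end{proof}

\begin{lemma}\label{toband}
Every $\theta$-stable curve is $z$-stable for some band $z$.
\end{lemma}

\begin{proof}
Since $\theta(K(D))>0$, some ray $z$ of $D(\theta)$ satisfies $z(K(D))>0$. All fibres $B_x$ are $z$-semistable. If their $z$-stable factors formed a finite set, then by Proposition \ref{general}(2) the map $\Hom_A(f,\cB)$ would be invertible for a general presentation $f$ of $z$. This would give $z(K(D))=0$. So $z$ is a band, and some factor of a general $B_\lambda$ is a general member of the $z$-stable curve.

Each factor of a general $B_\lambda$ is either of this kind or independent of $\lambda$. By Lemma \ref{sections}(4), there are no extensions between the two kinds. As $B_\lambda$ is indecomposable, all its factors are of the first kind, and so have the same dimension vector. Since $B_\lambda$ is $\theta$-stable, there is only one factor.
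\end{proof}

\section{Lifting stability conditions at a band}\label{Seclift}

At a rigid ray $z$, every additive function on $\W_z$ extends to $\md A$. At a band, it extends only if it takes the same value on all fibres. The aim of this section is to show that we can always arrange this without changing signs.

\begin{proposition}\label{lift}
Let $z$ be a band with dimension vector $\delta$, and let $v\colon K_0(\W_z)\to\Z$ be a homomorphism. Assume that there is a model with semistable fibres such that $B_x\in\oF_v$ and $v(B_x)<0$ for all $x\in C$. Then there is $v'\in\Q^n$ with $v'(\delta)<0$ which is non-negative on $\oT_v$ and non-positive on $\oF_v$. Here $\oT_v$ and $\oF_v$ are taken in $\W_z$.
\end{proposition}

Let $\T$ be the torsion class generated by $\T_z$ and $\T_v$. We work in $\HH:=\HH(\T)$, with the Serre subcategory $\cA:=\cA(\T)$ generated by $\T_v$ and $\oF_v[1]$. Put $C_x:=B_x[1]\in\cA$. All $K(D)$ lie in $\HH$, and \eqref{triangle} gives exact sequences
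\[
0\to K(D)\to K(D+x)\to C_x\to0.
\]
We regard the $K(D)$ as subobjects of their union, an ind-object on which $\KK$ acts.

\subsection{Lattices}
A \emph{lattice} is a subobject $L$ with $K(D)\subseteq L\subseteq K(D')$ for some divisors $D,D'$. If $\deg D'\ll0$, then $L$ is a module, because $\T$ is closed under subobjects in $\HH$. For two such lattices, we have
\begin{equation}\label{homlattice}
\Hom_A(L,L')=\{h\in\KK\mid hL\subseteq L'\}.
\end{equation}
Indeed, by Lemma \ref{sections}(3), a map $\varphi\colon L\to L'$ agrees on $K(D)$ with some $h\in\KK$. Then $\varphi-h$ factors through $L/K(D)\in\cA$, and so it vanishes by Lemma \ref{sections}(4).

For $u\in C$, let $K_u^m$ be the union of those $K(D)$ for which $D$ has multiplicity $m$ at $u$. Thus $K_u^{m+1}/K_u^m\simeq C_u$. A \emph{local lattice} at $u$ is a subobject $L_u$ with $K_u^m\subsetneq L_u\subseteq K_u^{m+1}$ for some $m$. A function which is regular at $u$ acts on $C_u$ as a scalar. Hence $hL_u$ is smaller than, equal to, or larger than $L_u$ according as $\ord_uh$ is positive, zero, or negative.

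A family $(L_u)$ of local lattices with $L_u=K_u^0$ for almost all $u$ defines a lattice $\bigcap_uL_u$, which we call \emph{split}. The quotients $K(D')/K(D)$ are direct sums over the points of $C$. So an inclusion of split lattices can be checked point by point, and its cokernel is the direct sum of the local cokernels.

\begin{lemma}\label{links}
Let $x\ne y$, and let $S\ne0$ be a subquotient of both $C_x$ and $C_y$ in $\cA$.
\begin{enumerate}
\item No filtration of $C_x$ has two factors isomorphic to $S$.
\item If $w\notin\{x,y\}$ and $w'\ne w$, then $C_w$ and $C_{w'}$ have no common non-zero subquotient.
\end{enumerate}
\end{lemma}

\begin{proof}
All lattices below are taken within a bounded distance of one $K(D_0)$ with $\deg D_0\ll0$, so that \eqref{homlattice} applies. Take split lattices $L^-\subseteq L^+$ which agree outside $x$ and $y$, and whose local quotients at $x$ and $y$ are given copies of $S$. Then $L^+/L^-=S\oplus S$. For $\lambda\in k^\times$, let $L^\lambda\subseteq L^+$ be the preimage of the graph of $\lambda\cdot\mathrm{id}_S$. A split lattice containing $L^\lambda$ contains $L^+$, and one contained in $L^\lambda$ is contained in $L^-$. In particular, $hL^\lambda\subseteq L^\mu$ implies $hL^+\subseteq L^+$, so $h$ is constant. Hence the $L^\lambda$ form an infinite semibrick.

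Let $L'$ be any split lattice. It is a brick. Let $a_u$, $b_u$ and $b_u^-$ be the least values of $\ord_uh$ for which $hL_u^+\subseteq L'_u$, $hL'_u\subseteq L_u^+$ and $hL'_u\subseteq L_u^-$, respectively. Then $a_u+b_u\ge0$, with equality if and only if $L'_u\in\KK^\times L_u^+$. Moreover $b_u^-\ge b_u$, and $a_u+b_u^-\ge1$ for $u=x,y$. Multiply one auxiliary component of $L'$ by a function so that $\sum_ua_u=1$. Then $\sum_ub_u^-\ge1$. Since principal divisors have degree zero, $L'$ is Hom-orthogonal to every $L^\lambda$. By Lemma \ref{wild}(2),
\begin{equation}\label{extzero}
\Ext^1_A(L',L^\lambda)=0\quad\text{for some }\lambda.
\end{equation}

(1) Suppose that there are two such factors. Use one to define $L^\pm_x$, and let $L'_x$ be the upper term of the other. At the remaining points, take $L'_u\in\KK^\times L_u^+$. Then $a_x+b_x\ge1$, and $a_u+b_u=0$ for $u\ne x$. So $\sum_ub_u\ge0$. The second factor gives an epimorphism $\pi\colon L'\to S$. By \eqref{extzero}, it lifts along $L^+\to L^+/L^\lambda\simeq S$ to some $h\in\KK^\times$. We have $\ord_uh\ge b_u$ for all $u$, so equality holds everywhere, and $hL'_y=L_y^+$.

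Let $L''$ be obtained from $L'$ by making its component at $x$ very small. Then $\pi$ kills $L''$. But $hL''$ maps onto the summand of $L^+/L^-$ at $y$, and hence onto $L^+/L^\lambda$. This is a contradiction.

(2) Suppose that $S'\ne0$ is a common subquotient. Choose $L^\pm_w$ to be the lower term of the copy of $S'$ at $w$. Replacing it by the upper term turns $L^\lambda$ into a lattice $\widetilde L^\lambda$ with $\widetilde L^\lambda/L^\lambda\simeq S'$. Choose $L'_{w'}$ to be the upper term of the copy of $S'$ at $w'$, so that there is an epimorphism $\pi\colon L'\to S'$. By \eqref{extzero}, it lifts to a map $h\colon L'\to\widetilde L^\lambda$. Let $L''$ be obtained from $L'$ by making its component at $w$ very small. Then $hL''\subseteq L^\lambda$, whereas $\pi(L'')=S'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
The function $v$ takes non-negative integer values on $\cA$. So the quotient $\overline\cA$ by the objects on which it vanishes has finite length, and each $C_x$ is non-zero in $\overline\cA$. The multiplicity $m_S$ of a simple object $S$ of $\overline\cA$ is an additive function on $\W_z$. It is non-negative on $\oT_v$ and non-positive on $\oF_v$.

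Finitely many objects of $\cA$ which are isomorphic and non-zero in $\overline\cA$ have a common non-zero subquotient in $\cA$. Therefore Lemma \ref{links} shows that there is at most one pair of points $x\ne y$ such that $C_x$ and $C_y$ have a common composition factor $S$ in $\overline\cA$, and that $m_S(C_x)=m_S(C_y)=1$ for such an $S$.

Choose a composition factor $S_u$ of each $C_u$, with $S_x=S_y$ if such a pair exists. Let $v'$ be the sum of the functions $m_{S_u}/m_{S_u}(C_u)$, where the pair contributes only once. This sum is finite on each object, and $v'(B_u)=-v'(C_u)=-1$ for all $u$. By Proposition \ref{band}(3), $v'$ extends to an element of $\Q^n$.
\end{proof}

\section{Descent along walls}\label{Secdescent}

Let $\cS$ be a finite set of pairwise non-isomorphic modules which are stable for one and the same vector. Let $V(\cS)\subseteq\R^n$ be the subspace of vectors vanishing on $\cS$. Let $\Theta(\cS)$ (resp., $\Theta^\circ(\cS)$) be the set of vectors for which all members of $\cS$ are semistable (resp., stable). Then $\Theta(\cS)$ is a rational polyhedral cone, and $\Theta^\circ(\cS)$ is its interior in $V(\cS)$. We have $\Theta(\cS)=V(\cS)$ if and only if $\cS$ consists of simple modules.

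\begin{definition}
We call $\cS$ \emph{special} if $\Theta^\circ(\cS)$ contains a band whose stable curve has its dimension vector $\delta$ in the linear span $\langle\cS\rangle$.
\end{definition}

\begin{lemma}\label{special}
\begin{enumerate}
\item If $\cS$ is special, then $\Theta^\circ(\cS)$ contains exactly one ray.
\item If $\cS$ is not special and $z\in\Theta^\circ(\cS)$ is a ray, then some $v'\in V(\cS)\setminus\R z$ is non-positive on all $z$-stable modules, provided that $\dim V(\cS)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\Theta^\circ(\cS)$ be a band, and take a model with semistable fibres. Let $v$ be $0$ on $\cS$ and $-1$ on the other $z$-stable modules. If no fibre lies in $\Filt\cS$, then Proposition \ref{lift} gives $v'\in V(\cS)$ which is non-positive on $\W_z$ and satisfies $v'(\delta)<0$. This proves (2) for bands. For rigid rays, (2) follows from Proposition \ref{known}(2).

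If $\delta\in\langle\cS\rangle$, then no such $v'$ exists, so some fibre lies in $\Filt\cS$. As semistability is open, a general $B_\lambda$ is semistable on all of $\Theta(\cS)$. Being $z$-stable, it is stable on all of $\Theta^\circ(\cS)$. Now (1) follows from Proposition \ref{band}(1).
\end{proof}

\subsection{Two-dimensional walls}
Assume that $\dim V(\cS)=2$, and that $\cS$ is not special and does not consist of simple modules. Let $x^+$ and $x^-$ span the two boundary half-lines of $\Theta(\cS)$. Let $z\in\Theta^\circ(\cS)$ be a ray and $N$ a $z$-stable module with $[N]\notin\langle\cS\rangle$. Then $x^+(N)$ and $x^-(N)$ have opposite signs. By Lemma \ref{special}(2), the sign $o(z)$ of $x^+(N)$ does not depend on $N$.

\begin{lemma}\label{edge}
The sign $o(z)$ is the same for all rays $z\in\Theta^\circ(\cS)$.
\end{lemma}

\begin{proof}
Suppose that two rays have different signs, and let $I$ be the cone which they span.

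\emph{Step 1: extending $o$.} Let $\theta\in I$ be a primitive integer vector which is not a ray. By Lemma \ref{cell}, $D(\theta)$ is spanned by two rays $\alpha,\beta\in V(\cS)$. They lie in $I$, since the interior of $D(\theta)$ contains no ray.

Both $\alpha$ and $\beta$ are rigid. Indeed, if $\alpha$ were a band, then its objects $K(D)$ would lie in $\HH_\theta$ for $|\deg D|\gg0$, and so $\beta(K(D))\ge0$. This is impossible, as $\beta(\delta)\ne0$. By Proposition \ref{known}(1) and \eqref{AR}, $\theta$ is rigid as well.

We claim that $o(\alpha)=o(\beta)$. If not, then up to duality $\beta\ge0$ on $\W_\alpha$ and $\alpha\ge0$ on $\W_\beta$. Suppose that $\F_\theta\ne0$. The class $\oF_\theta[1]$ is closed under quotients in $\HH_\theta$, so there is $Y\in\oF_\theta$ such that $Y[1]$ is simple in $\overline\HH_\theta$. Say $\alpha(Y)=-1$ and $\beta(Y)=0$. Then $Y\in\W_\beta$, a contradiction. Hence $\F_\theta=0$. So $\theta$ has non-negative coordinates, and all $\theta$-stable modules are simple, contrary to our assumption. We may therefore put $o(\theta):=o(\alpha)=o(\beta)$.

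\emph{Step 2: a minimal pair.} Subdividing $I$ into unimodular cones, we find a basis $\theta,\eta\in I$ of $V(\cS)\cap\Z^n$ with $o(\theta)\ne o(\eta)$. Choose one for which $e(\theta,\eta)+e(\eta,\theta)$ is least. We may assume that $o(\theta+\eta)\ne o(\theta)$. Let $f$ be a general presentation of $\theta$. By Proposition \ref{general}(2), for $\xi=\eta$ and $\xi=\theta+\eta$ we have
\begin{equation}\label{emax}
e(\theta,\xi)=\max_{U\subseteq\Ker\nu f}\xi(U),\qquad e(\xi,\theta)=\max_{\Cok f\twoheadrightarrow Q}(-\xi(Q)).
\end{equation}
Here $\theta(U)\le0\le\theta(Q)$ by Proposition \ref{general}(1). So neither number increases when $\eta$ is replaced by $\theta+\eta$. By minimality,
\begin{equation}\label{noloss}
e(\theta,\theta+\eta)=e(\theta,\eta),\qquad e(\theta+\eta,\theta)=e(\eta,\theta).
\end{equation}
Note also that $\T_\theta\subseteq\sT(\Cok f)$ by \eqref{AR}. Hence $e(\eta,\theta)=0$ implies $\T_\theta\subseteq\oT_\eta$, and similarly with $\theta$ and $\eta$ interchanged.

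\emph{Step 3: the rigid case.} Assume that $\theta$ is rigid, and let $f'$ be a general presentation of $\eta$. A non-zero element of $E(f,f')$ gives a triangle $f'\to f''\to f\to f'[1]$, where $f''$ is a presentation of $\theta+\eta$. Since $E(f,f)=0$, we get $\dim E(f,f'')<\dim E(f,f')$, contrary to \eqref{noloss}. So $e(\theta,\eta)=0$, and dually $e(\eta,\theta)=0$. Thus $\T_\theta\subseteq\oT_\eta$ and $\T_\eta\subseteq\oT_\theta$, which gives $\theta,\eta\in D(\theta+\eta)$. By Step 1, $o(\theta)=o(\eta)$, a contradiction.

\emph{Step 4: the band case.} Otherwise $\theta$ is a band, by Step 1. Up to duality, $\eta\ge0$ on $\W_\theta$. By \eqref{noloss}, a quotient $Q$ attaining $e(\theta+\eta,\theta)$ in \eqref{emax} satisfies $\theta(Q)=0$, so $Q\in\W_\theta$. Therefore $e(\eta,\theta)=-\eta(Q)\le0$, and $\T_\theta\subseteq\oT_\eta$. It follows that $\T_\theta\subseteq\T_\xi$ for every positive combination $\xi$ of $\theta$ and $\eta$. So $\theta(N)\le0$ for all $\xi$-stable modules $N$. This says that $o(\xi)=o(\theta)$ whenever $\xi$ is a ray. By Step 1 we get $o(\theta+\eta)=o(\theta)$, a contradiction.
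\end{proof}

\subsection{Descent to finitely many rays}

\begin{proposition}\label{wall}
Assume that $\dim V(\cS)\ge2$, and that $\cS$ is not special and does not consist of simple modules. For every rational $\theta\in\Theta^\circ(\cS)$, there is a ray $x\in\Theta(\cS)\setminus\Theta^\circ(\cS)$ with $\T_x\subseteq\T_\theta$.
\end{proposition}

\begin{proof}
It suffices to find a non-zero rational vector $x$ with these properties, since any ray of $D(x)$ inherits them. We use induction on $\dim V(\cS)$.

Let $\dim V(\cS)=2$. By Lemma \ref{edge}, one of $x^\pm$, say $x$, is non-positive on every module which is stable at some rational point of $\Theta^\circ(\cS)$. Suppose that $Y\in\oF_\theta\setminus\oF_x$. Let $\xi$ be the last point of the segment from $\theta$ to $x$ with $Y\in\oF_\xi$. It is a rational point of $\Theta^\circ(\cS)$, and $Y$ has a submodule $U\in\W_\xi$ with $x(U)>0$. This is a contradiction. Hence $\oF_\theta\subseteq\oF_x$, that is, $\T_x\subseteq\T_\theta$.

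Let $\dim V(\cS)\ge3$, and suppose that there is no such $x$. For a ray $z$, let $\delta_z$ be the dimension vector of the $z$-stable curve, or $0$ if $z$ is rigid. Consider the pairs $(z,N)$ such that
\begin{itemize}
\item $z\in\Theta^\circ(\cS)$ is a ray with $\T_z\subseteq\T_\theta$, and
\item $N$ is a $z$-stable module with $[N]\notin\langle\cS,\delta_z\rangle$.
\end{itemize}
Such pairs exist. Indeed, any ray $z$ of $D(\theta)$ lies in $\Theta^\circ(\cS)$ by our supposition, and $\W_z$ spans a space of dimension $n-1\ge\dim\langle\cS\rangle+2$. Choose a pair with $\dim N$ least.

If $z$ is a band, then $\delta_z\notin\langle\cS\rangle$, and so $\delta_z\notin\langle\cS,N\rangle$. By Lemma \ref{special}(1), $\cS\cup\{N\}$ is not special. By induction, there is a ray $x$ on the boundary of $\Theta(\cS\cup\{N\})$ with $\T_x\subseteq\T_z$. By our supposition $x\in\Theta^\circ(\cS)$. Hence $N$ is $x$-semistable but not $x$-stable.

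By the choice of $N$, all its $x$-stable factors lie in $\langle\cS,\delta_x\rangle$. This space contains $[N]$, so it equals $\langle\cS,N\rangle$. Thus $z$ vanishes on all these factors, which contradicts the $z$-stability of $N$.
\end{proof}

For a module $X$, let $R(X):=\{\theta\in\R^n\mid X\in\oT_\theta\}$. This is a rational polyhedral cone. If $X$ is sincere, then it contains no line.

\begin{proposition}\label{finite}
Let $X$ be sincere. There is a finite set $\Sigma\subseteq R(X)$ of rays such that, for every non-zero rational $\theta\in R(X)$, some $\sigma\in\Sigma$ satisfies $\T_\sigma\subseteq\T_\theta$.
\end{proposition}

\begin{proof}
Let $F$ be a non-zero face of $R(X)$, with relative interior $F^\circ$. The set of quotients of $X$ on which $\theta\in F^\circ$ vanishes does not depend on $\theta$. Hence neither do the semistable module $X/t_\theta X$ and the set $\cS$ of its stable factors. So $F^\circ\subseteq\Theta^\circ(\cS)$, and $F$ spans $V(\cS)$. Let $\Sigma$ consist of the rays which lie in $F^\circ$ for a face $F$ such that $\dim F=1$ or $\cS$ is special. It is finite by Lemma \ref{special}(1).

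Let $\theta\in F^\circ$ be rational. We use induction on $\dim F$. The rays of $D(\theta)$ lie in $F$, so we may assume that $\theta$ is a ray not in $\Sigma$. It suffices to find a non-zero rational $\theta'\in F\setminus F^\circ$ with $\oF_\theta\subseteq\oF_{\theta'}$.

If $\cS$ consists of simple modules, choose $[P_i]\in V(\cS)\setminus\R\theta$, and move from $\theta$ in the direction $-[P_i]$ until the boundary of $F$ is reached. Otherwise, take $x$ as in Proposition \ref{wall}. The segment from $\theta$ to $x$ lies in $\Theta^\circ(\cS)\cup\{x\}$, so it avoids $0$, and it leaves $F^\circ$. Let $\theta'$ be its first point outside $F^\circ$. Then $\oF_\theta=\oF_\theta\cap\oF_x\subseteq\oF_{\theta'}$.
\end{proof}

\section{Proof of Theorem \ref{compact}}\label{Secproof}

Assume (b), with a limit $B\in\sT(X)$. By Lemma \ref{toband}, the curve is $z$-stable for a band $z$. If $Y\in X^\perp$, then $\Hom_A(B,Y)=0$, and so $\Hom_A(B_\lambda,Y)=0$ for general $\lambda$. Proposition \ref{band} now gives $X^\perp\subseteq\oF_z$ and $X\in\oT_z$, and shows that the curve is rational. Moreover, no $\theta$ satisfies $\sT(X)=\T_\theta=\oT_\theta$, since $B\in\sT(X)$ and $B_\lambda\in X^\perp$ have the same dimension vector. Hence (a) fails.

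It remains to show that (a) or (b) holds. We use induction on the length of $X$, for all algebras which are not strictly wild at once. The case $X=0$ is clear. Both conditions pass from the support algebra of $X$ to $A$, so we may assume that $X$ is sincere. We assume that (b) fails, and prove (a).

For $\theta\in R(X)$, let $\T[\theta]\subseteq\oT_\theta$ be the torsion class generated by $\T_\theta$ and $X$. Its torsion-free class is $\oF_\theta\cap X^\perp$. Take $\Sigma$ as in Proposition \ref{finite}, and choose $z\in\Sigma$ such that $\T:=\T[z]$ is minimal. For each $\sigma\in\Sigma$ with $\T[\sigma]\not\subseteq\T$, choose a module which is torsion-free for $\T$ but not for $\T[\sigma]$. Let $Y\in\oF_z\cap X^\perp$ be the direct sum of these modules. By Proposition \ref{finite} and the minimality of $\T$,
\begin{equation}\label{star}
\text{if $\theta\in R(X)$ is rational and non-zero, and $Y\in\oF_\theta$, then $\T\subseteq\oT_\theta$.}
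\end{equation}
Put $Q:=X/t_zX\in\W_z$. We have $\Hom_A(X,W)=\Hom_A(Q,W)$ for $W\in\W_z$, and $\T\cap\W_z$ is the torsion class of $\W_z$ generated by $Q$. Since $X$ is sincere and $z\ne0$, the length of $Q$ in $\W_z$ is less than the length of $X$.

\subsection{The ray $z$ is rigid}
We apply the induction hypothesis to $Q\in\W_z\simeq\md\Lambda$. Suppose that (b) holds for $Q$, with a $v$-stable curve of $\Lambda$-modules. By Proposition \ref{known}(2), $v$ extends to an element of $\Q^n$. The members of the curve are then $(z+\varepsilon v)$-stable $A$-modules. The embedding $\md\Lambda\to\md A$ is exact and fully faithful, so it preserves non-isomorphic modules and non-trivial first order deformations. It therefore takes the curve and its models to a stable curve and its models. This gives (b) for $X$, which we excluded.

So (a) holds for $Q$, and $\T$ is functorially finite by Proposition \ref{known}(2). If $\sT(X)\ne\T$, then Proposition \ref{known}(1) and (3) give $\theta\ne0$ with $\sT(X)\subseteq\T_\theta=\oT_\theta\subsetneq\T$. This contradicts \eqref{star}. Hence $\sT(X)=\T$, and (a) holds.

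\subsection{The ray $z$ is a band}
We show that this case does not occur. Let $(B_\lambda)$ be the $z$-stable curve, with dimension vector $\delta$. Since $X\in\oT_z$, we have $\Hom_A(X,B_\lambda)=0$ for general $\lambda$. A limit in $\T$ would lie in $\T\cap\W_z\subseteq\sT(X)$, and would give (b). So Lemma \ref{Langton} provides a model such that
\[
B_x\in\W_z\quad\text{and}\quad\Hom_A(Q,B_x)=0\qquad\text{for all }x\in C.
\]
Let $Y'$ be the largest $z$-semistable submodule of $Y$. Let $\cS$ be the finite set of stable factors of $Q$, of $Y'$, and of the non-stable fibres. Take $\ell$ so large that all these modules belong to $\md\Lambda$, where $\Lambda:=\Lambda(\cS,\ell)$. Every fibre is then either a $\Lambda$-module or a stable module outside $\cS$. We apply the induction hypothesis to $Q\in\md\Lambda$.

\smallskip
\emph{Suppose that {\rm(a)} holds for $Q$.} There is an integer valued $v$ on $K_0(\md\Lambda)$ with $Q\in\T_v$ and $Q^\perp=\F_v$ in $\md\Lambda$. Extend it to $\W_z$ by the value $-1$ on the stable modules outside $\cS$. Then $Y'$ and all fibres lie in $\F_v$. Take $v'$ as in Proposition \ref{lift}, and put $\theta=z+\varepsilon v'$ for a small rational $\varepsilon>0$. Then $X\in\oT_\theta$ and $Y\in\oF_\theta$. By \eqref{star}, $\T_z\subseteq\oT_\theta$. However $\theta(\delta)<0$, so $\theta$ is negative on the module $K(D)\in\T_z$ for $\deg D\ll0$. This is a contradiction.

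\smallskip
\emph{Suppose that {\rm(b)} holds for $Q$.} By Lemma \ref{toband}, its curve $(B'_\mu)$ is $v$-stable for a band $v$ of $\Lambda$. We claim that a general $B'_\mu$ is Hom-orthogonal to every fibre $B_x$. This is clear for the fibres outside $\md\Lambda$, and only finitely many others remain.

A limit of $(B'_\mu)$ lies in $\sT(Q)$, so it has no non-zero map to $B_x$. By semicontinuity, $\Hom_A(B'_\mu,B_x)=0$ for general $\mu$ and all $x$. Now let $\deg D\ll0$. By Lemma \ref{sections}, $K(D+x)$ is a brick which is Hom-orthogonal to a general $B'_\mu$. So $\Ext^1_A(K(D+x),B'_\mu)=0$ for general $\mu$, by Lemma \ref{wild}(2). Also $\Hom_A(K(D),B'_\mu)=0$. The exact sequence $0\to B_x\to K(D)\to K(D+x)\to0$ gives $\Hom_A(B_x,B'_\mu)=0$, and the claim follows.

By Proposition \ref{band}(1) for $\Lambda$, the fibres in $\md\Lambda$ are $v$-semistable. Extend $v$ to $\W_z$ by zero on the stable modules outside $\cS$. It vanishes on all fibres, so it extends to an element of $\Q^n$ by Proposition \ref{band}(3). As in the rigid case, $(B'_\mu)$ is then a $(z+\varepsilon v)$-stable curve of $A$-modules, and (b) holds for $X$. This contradiction completes the proof. \qed

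\section{Applications}\label{Secapp}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1), and let $(\T,\F)$ be a torsion pair in $\Filt\cS$. Any $X\in\T$ and $Y\in\F$ belong to $\md\Lambda(\cS,\ell)$ for some $\ell$. By Theorem \ref{compact} for this algebra, there is a unit vector $\theta\in\R^{\cS}$ with $X\in\oT_\theta$ and $Y\in\oF_\theta$. These vectors form a closed subset of the sphere. The subsets so obtained have the finite intersection property, since we can take direct sums. A vector in their intersection separates $(\T,\F)$. The last assertion of the theorem is the case where $\cS$ is the set of all simple modules.

Conversely, let $A$ be strictly wild. The images of the two simple representations of the $3$-Kronecker quiver form a semibrick $\cS$. The images of the modules $X_i,Y_j$ in Section \ref{Secex}(2) lie in $\Filt\cS$. They show that the torsion pair of $\Filt\cS$ generated by the image of $X_1\oplus X_2$ is not separated.
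\end{proof}

\begin{proof}[Proof of Corollary \ref{brick}]
We may assume that the brick $B$ is sincere. Take $\theta\ne0$ separating $(\sT(B),B^\perp)$. Every proper submodule of $B$ lies in $B^\perp$, and $s:=\theta(B)/\dim B\ge0$. So $B$ is semistable for $\theta-s\mathbf 1$. This vector is non-zero: if $s=0$ it equals $\theta$, and if $s>0$ it is negative on a simple submodule of $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Efinite}]
Either condition implies that $A$ has no stable curve. For the first, this follows from Proposition \ref{known}(2). For the second, two general members $B,B'$ of a stable curve have the same dimension vector and satisfy $B'\in B^\perp$. So $\sT(B)$ is not functorially finite, by Proposition \ref{known}(1).

Conversely, assume that $A$ has no stable curve. This property passes to $A^{\rm op}$, to support algebras and, by the argument of Section \ref{Secproof}, to the algebras $\Lambda$ in Proposition \ref{known}(2). The assumption that the algebra is not strictly wild was used above only in the presence of a stable curve. Hence Proposition \ref{general}(3) gives $\Z^n\subseteq|\F(A)|$, and Section \ref{Secproof} shows that every $\sT(X)$ is functorially finite.

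Every functorially finite torsion class has the form $\sT(X)$, so these classes are now closed under finite joins. By duality, they are closed under finite intersections.
\end{proof}

\begin{thebibliography}{AIR}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem[AK]{AK} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).

\bibitem[AY]{AY} T. Aoki and T. Yurikusa, \emph{Complete gentle and special biserial algebras are $g$-tame}, arXiv:2003.09797.

\bibitem[As1]{As1} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021).

\bibitem[As2]{As2} S. Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem[AI]{AI} S. Asai and O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. 129 (2024).

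\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer and P. Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014).

\bibitem[BST]{BST} T. Br\"ustle, D. Smith and H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. 354 (2019).

\bibitem[CD]{CD} A. Chan and L. Demonet, \emph{Classifying torsion classes of gentle algebras}, arXiv:2009.10266.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem[DF]{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015).

\bibitem[DG]{DG} Yu. Drozd and G.-M. Greuel, \emph{Tame and wild projective curves and classification of vector bundles}, J. Algebra 246 (2001).

\bibitem[HRS]{HRS} D. Happel, I. Reiten and S. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

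\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015).

\bibitem[K]{K} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[LZ]{LZ} R. Laking and A. Zvonareva, \emph{Limits and colimits in silting theory with applications to the wall and chamber structure of an algebra}, arXiv:2605.07555.

\bibitem[La]{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem[MP]{MP} K. Mousavand and C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[PY]{PY} P.-G. Plamondon and T. Yurikusa, \emph{Tame algebras have dense $\mathbf g$-vector fans}, with an appendix by B. Keller, arXiv:2007.04215.

\bibitem[Q]{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

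\bibitem[R]{R} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\bibitem[Y]{Y} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23 (2018).

\end{thebibliography}

\end{document}
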